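# Compensated Anisotropies of Gravitational Waves from Axion Rotation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The phase fluctuations of a rotating axion induce a gravitational-wave background (GWB) that can be anisotropic. In existing models, the long-wavelength mode responsible for the anisotropy also perturbs the total radiation density. The cosmic microwave background then limits the anisotropic signal to $\delta\Omega_{\rm GW}h^2\lesssim 2.8\times10^{-10}$ for a perfectly efficient source, and to far less for the rotating axion. We show that this limit can be exceeded. If the radial field passes through a minimum of the decay constant during inflation, the axion spectrum acquires a bump, and fluctuations in the time of passage translate the bump in $\ln k$. In a de Sitter background followed by a conformal radiation era, the translation produces no curvature or isocurvature perturbation, to all orders in the delay and in the axion amplitude. We solve an example analytically and bound its leading-order GW spectrum from both sides. For a millihertz benchmark, $\int d\ln\nu\,|\delta\Omega_{\rm GW}|h^2\geq1.3\times10^{-9}$. The dark-radiation perturbation, which arises mainly from the running of the Standard Model couplings, is about $1.2\times10^{-10}$ in the same units. The signal is three orders of magnitude above the maximum for the late-time waves of the original axion scenario, and a simple estimate places it within reach of LISA.

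**Keywords:** induced gravitational waves, rotating axion, anisotropy, isocurvature

## 1 Introduction

A map of a primordial GWB can reveal light fields that leave no trace in the cosmic microwave background (CMB). Such a map is measurable only if the background is both strong and strongly anisotropic. The two requirements usually conflict, because a sector that carries much energy and has large fluctuations also perturbs the CMB [1, 2].

Bodas, Harigaya, Inomata, Terada and Wang [3] eased this conflict using a rotating axion [4–6], whose energy fraction rises and then falls. They found that fluctuations of the axion charge turn into large phase fluctuations, which induce gravitational waves (GWs) at horizon re-entry. The same phase fluctuations survive as dark radiation [7, 8]. Together with CMB non-Gaussianity, this restricts the axion perturbation to about $10^{-2}$ on short scales and $10^{-3}$ on long scales. The anisotropy then calls for a detector such as BBO or DECIGO.

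The largest anisotropies we know of are those of Bao and Harigaya [9]. In their model a spectator field modulates the time of a phase transition during inflation, and the resulting cosmic strings convert almost all of their energy into GWs. Since GWs are themselves dark radiation (DR), the Planck limit on neutrino density isocurvature [10] still applies. It gives [9]

$$
\delta\Omega_{\rm DR}h^2\lesssim2.8\times10^{-10},\tag{1.1}
$$

where $\delta$ denotes the rms long-wavelength fluctuation per logarithmic interval of wavenumber. Ref. [9] uses Eq. (1.1) as the ceiling on the anisotropic GW signal. For stable strings, pulsar timing keeps their signal below about $3\times10^{-11}$.

Equation (1.1), however, constrains only the integral of the perturbation over frequency, whereas a detector resolves frequency. We therefore measure the signal by

$$
\mathcal S\equiv\int d\ln\nu\,\big|\delta\Omega_{\rm GW}(\nu)\big| .\tag{1.2}
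$$

If all dark-radiation perturbations have the same sign, then $\mathcal S\le\delta\Omega_{\rm DR}$.

In this work we show that a rotating axion can give $\mathcal S\gg\delta\Omega_{\rm DR}$ as the result of a symmetry. A long-wavelength delay of the radial field moves the entire GW and axion spectra in $\ln\nu$ and leaves their areas unchanged. By analogy with compensated baryon–dark matter perturbations [11], we call the anisotropy *compensated*. The table compares the results.

| Scenario | Anisotropic signal $\times\,h^2$ |
|---|---|
| Late-time GWs of Ref. [3], bounded in section 4 | $\lesssim5\times10^{-13}$ |
| Stable strings of Ref. [9] | $\lesssim3\times10^{-11}$ |
| Ceiling for uncompensated sources, Eq. (1.1) | $2.8\times10^{-10}$ |
| Benchmark of this work, at leading order | $\geq1.3\times10^{-9}$ |

Several ingredients come from earlier work. A spectator as an inflationary clock for GW anisotropies is the idea of Ref. [9], and the growth of the phase fluctuation is from Ref. [3]. Blue axion spectra from motion along a flat direction were found in Ref. [12], and a bump from a dip in a kinetic function in Ref. [13]. Steep spectra are known to enhance anisotropies [14], and dilation arguments underlie the adiabatic consistency relation [15]. Other spectator mechanisms appear in Refs. [16–18], and Ref. [19] treats adiabatic modes across the end of axion kination. What is new, to our knowledge, is the exact cancellation of the energy perturbation and a model that uses it to pass Eq. (1.1).

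Section 2 describes the fields and their fluctuations. Section 3 computes the induced GWB, and section 4 derives the cancellation and the anisotropy. Constraints are examined in section 5 and detection in section 6, and section 7 concludes. The appendices contain the kernel integrals and a consistency check of the parameters.

## 2 Classical dynamics and fluctuations

### 2.1 The radial field as a clock

We use the supersymmetric two-field axion model [6, 12]. Its flat direction $S\bar S=f_a^2/4$ is parametrized by $S=\tfrac12f_ae^{\xi+i\theta}$ and $\bar S=\tfrac12f_ae^{-\xi-i\theta}$. For equal soft masses $m_r$,

$$
\mathcal L=-\frac{r^2}{2}\left[(\partial\xi)^2+(\partial\theta)^2\right]-\frac{m_r^2}{2}(r^2-f_a^2)-V(\phi)\,[1+u(\xi)],\qquad r^2=f_a^2\cosh2\xi .\tag{2.1}
$$

Here $\phi$ is the inflaton, and $u$, with $|u|\ll1$, describes the Hubble-induced potential. A small $U(1)$-breaking term is added in section 2.3. We write $H$ for the inflationary Hubble rate, $N=\ln a$, and $M_{\rm pl}$ for the reduced Planck mass. We take $m_r\ll H$.

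The effective decay constant $r$ is smallest at $\xi=0$. We let $\xi$ increase through three stages:

1. It drifts slowly on a nearly linear part of the potential at $\xi<0$, where $r\simeq r_0\gg f_a$.
2. It accelerates and crosses $\xi=0$.
3. It settles, before inflation ends, at a minimum with $r=r_1\gg f_a$ and mass above $3H/2$.

The canonical field $\psi$, defined by $d\psi=r\,d\xi$, obeys

$$
\psi_{NN}+3\psi_N+3M_{\rm pl}^2\,u_{,\psi}=0 .\tag{2.2}
$$

Any smooth monotonic trajectory solves this equation for some $u$.

In the first stage $\psi_N$ is constant. A long-wavelength fluctuation $\delta\psi$ is therefore the same as a delay $N\to N-\Delta$, with

$$
\Delta=-\frac{\delta\psi}{\psi_N},\qquad \sqrt{\mathcal P_\Delta}=\frac{H}{2\pi\psi_N}\equiv\Delta_0 .\tag{2.3}
$$

Equation (2.2) is autonomous, so the delay persists through the later stages. At leading order $\Delta$ is Gaussian and scale invariant, and its spectrum falls once the field accelerates. Its variance within our horizon is $\sigma_\Delta^2=N_\Delta\Delta_0^2$, where $N_\Delta$ is the effective number of e-folds of drift. We take $N_\Delta=10$, which covers the CMB scales.

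### 2.2 A bump in the axion spectrum

Modes of $\theta$ that leave the horizon near $\xi=0$ are enhanced. The cancellation in section 4 holds for any shape of this bump. For explicit numbers we choose a solvable trajectory,

$$
r=r_c\,\tau\, z(\tau),\qquad z=1+\frac{3}{2\sinh^2\tau},\qquad \tau=\frac{k_*}{aH}.\tag{2.4}
$$

This $r(\tau)$ is convex, with a minimum $1.975\,r_c$ at $\tau\simeq1.33$, which we identify with $f_a$. It behaves as $a^{-1}$ before the crossing and as $a$ afterwards. By Eq. (2.2), these limits correspond to Hubble-induced squared masses $2H^2$ for $\bar S$ and $-4H^2$ for $S$.

Since $ar\propto z$ and $z''=6z/\sinh^2\tau$, the variable $w=ar\,\delta\theta_k$ satisfies

$$
w''+\left(\kappa^2-\frac{6}{\sinh^2\tau}\right)w=0,\qquad\kappa=k/k_* .\tag{2.5}
$$

The Bunch–Davies solution is

$$
w=\frac{e^{i\kappa\tau}}{\sqrt{2k}}\;\frac{3\coth^2\tau-3i\kappa\coth\tau-1-\kappa^2}{(1-i\kappa)(2-i\kappa)} .\tag{2.6}
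$$

Taking $\tau\to0$ gives the spectrum and its variance,

$$
\mathcal P_\theta=\frac{H^2}{\pi^2r_c^2}\,\frac{\kappa^2}{(1+\kappa^2)(4+\kappa^2)},\qquad
\sigma_\theta^2=\frac{\ln2}{3}\frac{H^2}{\pi^2r_c^2}\simeq\left(0.30\,\frac{H}{f_a}\right)^2 .\tag{2.7}
$$

On CMB scales the spectrum levels off at the much smaller value $(H/2\pi r_0)^2$.

### 2.3 Rotation and growth of the phase

The history after inflation is that of Ref. [3]. A potential proportional to $\cos n\theta$ starts the rotation, and thermalization makes the orbit circular. The ratio of charge density $n_\theta$ to entropy density is then $Y_\theta=Y_{\max}\sin n\theta$, where $\theta$ is the angle left by inflation.

The energy of a circular orbit is the minimum of $n_\theta^2/2r^2+m_r^2(r^2-f_a^2)/2$ over $r\ge f_a$:

$$
\rho_S=\frac{m_r^2f_a^2}{2}\,e(q),\qquad q=\frac{|n_\theta|}{m_rf_a^2},\qquad e(q)=\begin{cases}2q-1&(q>1),\\ q^2&(q<1).\end{cases}\tag{2.8}
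$$

The matter-to-kination transition (MK) occurs at $q=1$. We denote $\rho_S/\rho_{\rm rad}$ at that time by $F=F_{\max}|\sin n\theta|^{4/3}$.

The phase advances at the rate $\partial\rho_S/\partial n_\theta$, while $q\propto a^{-3}$. Once the rotation has redshifted away, the canonical axion $\chi$ has therefore reached

$$
\frac{\chi}{M_{\rm pl}}\equiv X(\theta)=\frac{{\rm sgn}\,Y_\theta}{\sqrt6}\int_0^\infty\frac{e'(q)\,dq}{q\sqrt{e(q)+q^{4/3}/F}} .\tag{2.9}
$$

Dropping $e(q)$ under the root gives both the small-$F$ limit and an upper bound:

$$
X\simeq X_{\max}\,{\rm sgn}(\sin n\theta)\,|\sin n\theta|^{2/3},\qquad |X|\le X_{\max}\equiv\tfrac32\sqrt{6F_{\max}} .\tag{2.10}
$$

Linearizing recovers the result $\delta\chi/M_{\rm pl}=\sqrt{6F}\,\delta Y_\theta/Y_\theta$ of Ref. [3].

We split the fluctuation of $X$ into a Gaussian part $\sigma_\chi g$ and an uncorrelated remainder, where $g=\delta\theta/\sigma_\theta$ and $\sigma_\chi=\langle Xg\rangle$. The Gaussian part has the spectrum

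$$
\mathcal P_\chi(k)=\frac{9A}{5+4\cosh[2\ln(k/k_p)]},\qquad k_p=\sqrt2\,k_*,\qquad A=\frac{\sigma_\chi^2}{3\ln2}.\tag{2.11}
$$

Our benchmark has mean angle $\bar\theta=0$ and

$$
F_{\max}=0.1,\qquad n\sigma_\theta=0.3,\qquad\Delta_0=0.2 .\tag{2.12}
$$

We expand $\sin^{2/3}x\simeq x^{2/3}(1-x^2/9)$ and use $\langle|g|^p\rangle=2^{p/2}\Gamma(\tfrac{p+1}2)/\sqrt\pi$. This gives $\sigma_\chi\simeq0.455$ and $A\simeq0.10$. The Gaussian part carries 96% of the total variance $\langle X^2\rangle\simeq0.215$. A generic mean angle also works, with $A$ of order $10^{-2}$.

## 3 Induced GWB

We take $k_*\ll k_{\rm MK}$, so that the bump re-enters the horizon long after the rotation has become negligible. Energy fractions $\Omega$ refer to the early radiation era. A factor $h^2$ indicates the present value, obtained by multiplying by $0.39\,\Omega_{\rm rad,0}h^2=1.64\times10^{-5}$ [3].

### 3.1 Kernel

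The axion is now a free massless field with transfer function $\sin x/x$, where $x=k\eta$. Its waves carry the energy fraction

$$
\Omega_{\rm sw}=\frac16\int d\ln k\,\mathcal P_\chi(k).\tag{3.1}
$$

Tensor modes obey $\gamma_{ij}''+2\gamma_{ij}'/\eta-\nabla^2\gamma_{ij}=2[\partial_i\chi\partial_j\chi]^{\rm TT}/M_{\rm pl}^2$. At leading order, for Gaussian $\chi$, the solution gives [3]

$$
\Omega_{\rm GW}(k)=\frac{x^2}{6}\int du\,dv\;u^2v^2\sin^4\!\varphi\;\overline{I^2}\;\mathcal P_\chi(ku)\,\mathcal P_\chi(kv),\tag{3.2}
$$

$$
I=\frac{1}{uvx}\int_0^x\frac{dy}{y}\,\sin(x-y)\sin uy\,\sin vy .\tag{3.3}
$$

From here on, $u$ and $v$ are momentum ratios. The integral runs over triangles with sides $(u,v,1)$, and $\varphi$ is the angle between the sides $u$ and $v$. Writing the products of trigonometric functions as sums, we find

$$
\int_0^\infty\frac{dy}{y}\sin y\,\sin uy\,\sin vy=\frac\pi4,\qquad
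\int_0^\infty\frac{dy}{y}\cos y\,\sin uy\,\sin vy=\frac L4,\tag{3.4}
$$

where

$$
L=\ln\frac{(u+v)^2-1}{1-(u-v)^2}=\ln\frac{1+\cos\varphi}{1-\cos\varphi}.
$$

The late-time oscillation average is thus $\overline{I^2}=(\pi^2+L^2)/(32u^2v^2x^2)$, and

$$
\Omega_{\rm GW}(k)=C\,\big\langle\mathcal P_\chi(ku)\,\mathcal P_\chi(kv)\big\rangle_K .\tag{3.5}
$$

Here $\langle\cdots\rangle_K$ is the normalized average with the positive weight $\sin^4\!\varphi\,(\pi^2+L^2)\,du\,dv$. Appendix A gives

$$
C=\frac{32\pi^2+63\zeta(3)-102}{5184}\simeq0.0559 .\tag{3.6}
$$

The kernel printed in Ref. [3] contains an additional factor of $\pi$, and the coefficient $0.175$ quoted there equals $\pi C$. We use the smaller value (3.6) for both models.

### 3.2 Bounds on the spectrum

Positivity of the weight and the Cauchy–Schwarz inequality give

$$
\Omega_{\rm GW}\le CA^2,\qquad \int d\ln k\,\Omega_{\rm GW}\le C\int d\ln k\,\mathcal P_\chi^2 .\tag{3.7}
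$$

These hold for any spectrum with maximum $A$. For Eq. (2.11), the last integral equals $(15\ln2-9)A^2\simeq1.40A^2$.

We will also need a lower bound on the spectrum averaged over a Gaussian delay,

$$
\bar\Omega_{\rm GW}(k)\equiv\big\langle\Omega_{\rm GW}(ke^{-\Delta})\big\rangle_\Delta .\tag{3.8}
$$

Comparing Taylor coefficients shows that $5+4\cosh2t\le9e^{8t^2/9}$. Hence, with $t=\ln(k\sqrt{uv}/k_p)$,

$$
\mathcal P_\chi(kue^{-\Delta})\,\mathcal P_\chi(kve^{-\Delta})\ge A^2\exp\left[-\frac{16}{9}(t-\Delta)^2-\frac49\ln^2\frac uv\right].\tag{3.9}
$$

Averaging over $\Delta$ replaces $e^{-16(t-\Delta)^2/9}$ by $D^{-1/2}e^{-16t^2/9D}$, where $D=1+32\sigma_\Delta^2/9$.

Now choose $k$ so that $\langle t\rangle_K=0$. Let $V_1$ be the variance of $\ln u$, and let $V_2=\langle\ln^2(u/v)\rangle_K$. The symmetry $u\leftrightarrow v$ gives $\langle t^2\rangle_K=V_1-V_2/4$. Jensen's inequality then yields

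$$
\max_k\bar\Omega_{\rm GW}\ \ge\ \frac{CA^2}{\sqrt D}\exp\left[-\frac{16V_1}{9D}-\frac49\Big(1-\frac1D\Big)V_2\right].\tag{3.10}
$$

Appendix A shows that $V_1\le0.529$ and $V_2\le0.664$. For $\sigma_\Delta^2=0.4$ we obtain

$$
0.366\,CA^2\le\max\bar\Omega_{\rm GW}\le CA^2 .\tag{3.11}
$$

The benchmark peak therefore satisfies $3.3\times10^{-9}\le\bar\Omega_{\rm GW}h^2\le9.2\times10^{-9}$.

## 4 Anisotropy in the induced GWB

**(1) Modulation of the amplitude.** We first bound the mechanism of Ref. [3] for modes that re-enter in the late radiation era. A long-wavelength charge fluctuation multiplies $\mathcal P_\chi$ by a factor $1+\epsilon$. It changes $\Omega_{\rm sw}$ by the fraction $\epsilon$ and $\Omega_{\rm GW}$ by $2\epsilon$. Equations (3.1) and (3.7) imply $\int d\ln k\,\Omega_{\rm GW}\le6CA\,\Omega_{\rm sw}$, so

$$
\mathcal S\le12\,CA\;\delta\Omega_{\rm DR}\simeq0.67A\;\delta\Omega_{\rm DR}.\tag{4.1}
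$$

The short-wavelength perturbation $\zeta_S\lesssim10^{-2}$ allowed in Ref. [3] corresponds to $A\lesssim24\zeta_S^2\lesssim2.4\times10^{-3}$. Equation (1.1) then gives $\mathcal Sh^2\lesssim5\times10^{-13}$. Even for our bump with $A=0.1$, amplitude modulation could not exceed $2\times10^{-11}$.

**(2) Modulation of the timing.** Consider a region much larger than $1/k_*$ in which the delay $\Delta$ is uniform. We make three assumptions, whose violations are estimated in section 5.

- **(a)** The fields $\xi$ and $\theta$ evolve in de Sitter space with a time-independent, $U(1)$-symmetric Lagrangian. Their short modes start in the Bunch–Davies state, and $\xi$ reaches its minimum before inflation ends.
- **(b)** The modes of the bump stay outside the horizon until the rotation has redshifted away.
- **(c)** From then until these modes are deep inside the horizon, the universe contains a fluid with $P=\rho/3$ and a massless axion.

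We now show that, for any $\Delta$ and to all orders in the fluctuations,

$$
\Omega_i(k;\Delta)=\Omega_i(ke^{-\Delta};0)\quad(i={\rm GW},\,{\rm sw}),\qquad\delta\Omega_{\rm DR}=0,\qquad\delta\zeta=0 .\tag{4.2}
$$

Here $\Omega_i(k)$ is the energy fraction per $\ln k$, and $\delta\zeta$ is the long-wavelength curvature perturbation caused by $\Delta$.

*Inflation.* The map $(N,\mathbf x)\to(N-\Delta,e^\Delta\mathbf x)$ is an isometry of de Sitter space. It preserves the action and the Bunch–Davies condition, and it relates the delayed trajectory to the undelayed one. All correlation functions of the frozen angle therefore obey

$$
\theta_\Delta(\mathbf x)\ \doteq\ \theta_0(e^\Delta\mathbf x),\tag{4.3}
$$

where $\doteq$ means equality in distribution. Once $\xi$ has settled, this is the only memory of the delay.

*Superhorizon evolution.* Reheating, the kick, thermalization and MK all involve mass scales. By (b), however, they take place independently in each Hubble volume [20], and these volumes differ only in $\theta$. The outcome is a radiation era whose early-time form is

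$$
ds^2=-dt^2+\frac{t}{t_r}\,e^{2Z(\theta(\mathbf x))}d\mathbf x^2,\qquad\rho=\frac{3M_{\rm pl}^2}{4t^2},\qquad\chi=M_{\rm pl}X(\theta(\mathbf x)).\tag{4.4}
$$

The constant $t_r$ and the functions $X$ and $Z$ do not depend on $\Delta$. Pointwise functions commute with dilations, however nonlinear they are. The data (4.4) in the delayed region are thus the dilated data of the undelayed one.

*Re-entry.* Let $(g_{\mu\nu},\rho,\chi)$ solve the full Einstein, fluid and scalar equations with the undelayed data. Define $\mathcal D(t,\mathbf x)=(e^{2\Delta}t,e^\Delta\mathbf x)$ and

$$
\tilde g=e^{-4\Delta}\,\mathcal D^*g,\qquad\tilde\rho=e^{4\Delta}\,\mathcal D^*\rho,\qquad\tilde\chi=\mathcal D^*\chi,\tag{4.5}
$$

with the fluid velocity rescaled to unit norm. The constant factors leave $G_{\mu\nu}$, both stress tensors $T_{\mu\nu}$, and the equation $\Box\chi=0$ unchanged. Equation (4.5) is therefore another solution. Substituting Eq. (4.4) shows that it has the same early-time form and the same $t_r$, with $\theta(\mathbf x)$ replaced by $\theta(e^\Delta\mathbf x)$. It is the solution in the delayed region.

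The coarse-grained scale factors are related by $\tilde a(t)=e^{-\Delta}a(e^{2\Delta}t)$. Every energy density, including that of GWs, transforms like $\rho$. Consequently,

$$
\tilde a^4\frac{d\tilde\rho_i}{d\ln k}(k,t)=a^4\frac{d\rho_i}{d\ln k}\big(ke^{-\Delta},e^{2\Delta}t\big),\qquad
(\tilde a^4\tilde\rho_{\rm rad})(t)=(a^4\rho_{\rm rad})(e^{2\Delta}t).\tag{4.6}
$$

Deep inside the horizon these quantities no longer depend on time. The first relation gives the shifted spectra, and its integral over $\ln k$ gives $\delta\Omega_{\rm DR}=0$. The second says that the plasma reaches a given temperature at the same scale factor in both regions, so $\delta\zeta=0$. This establishes Eq. (4.2).

The cancellation persists when the long modes enter the horizon. Gravitons and axions follow null geodesics, which do not depend on energy. Their stress tensor is therefore determined by the initial frequency-integrated intensity, and this does not depend on $\Delta$.

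It is essential that both ends of the spectrum move with the clock. For the scaling strings of Ref. [9], a delay moves only the upper end of a plateau and so changes the total energy.

**(3) The sky map.** GWs arriving from the direction $\hat{\mathbf n}$ were produced at $\eta_0\hat{\mathbf n}$. Up to the small adiabatic contribution,

$$
\Omega_{\rm GW}(\nu,\hat{\mathbf n})=\Omega_{\rm GW}\big(\nu\,e^{-\Delta(\eta_0\hat{\mathbf n})}\big).\tag{4.7}
$$

The response to one long mode, averaged over the others, is $-d\bar\Omega_{\rm GW}/d\ln\nu$. Defining the slope $n_{\rm GW}=d\ln\bar\Omega_{\rm GW}/d\ln\nu$, the fractional anisotropy and its angular spectrum are

$$
\delta_{\rm GW}=-n_{\rm GW}\,\Delta,\qquad\frac{\ell(\ell+1)}{2\pi}C_\ell=n_{\rm GW}^2\Delta_0^2 .\tag{4.8}
$$

For Gaussian $\Delta$, the remaining terms of Eq. (4.7) are uncorrelated with this one and can only add power.

Because $\bar\Omega_{\rm GW}$ vanishes at both ends, its total variation is at least twice its maximum. Combining this with Eq. (3.11) gives our main quantitative result,

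$$
\boxed{\ \mathcal S\,h^2\ \ge\ 2\Delta_0\max\bar\Omega_{\rm GW}h^2\ \ge\ 1.3\times10^{-9}\left(\frac{A}{0.1}\right)^2\ }\tag{4.9}
$$

for $\Delta_0=0.2$ and $N_\Delta=10$. The energy on each side of the peak fluctuates by at least half of this amount, with opposite signs. Each side separately exceeds Eq. (1.1) by more than a factor of two. Since $\mathcal P_\Delta$ is flat over the CMB range, the comparison does not depend on the pivot scale. By Eq. (3.7), the energy-weighted mean of $|\delta_{\rm GW}|$ is at least $0.10$.

Unlike Eq. (4.2), the number in Eq. (4.9) is a leading-order result. The non-Gaussian remainder of $X$ does not correct it at first order. In such a term, one of the two sources has both Gaussian legs contracted with a single local vertex, and the azimuthal integral of its polarization factor vanishes. Corrections thus begin at second order in the remainder, which holds 4% of the variance, and with gravitational nonlinearities, for which $\Omega_{\rm sw}\simeq0.036$. We expect them at the level of tens of percent but have not computed them.

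## 5 Observational constraints

Appendix B realizes the benchmark with

$$
H=10^{10}\,{\rm GeV},\quad f_a=2\times10^{11}\,{\rm GeV},\quad m_r=2\times10^{7}\,{\rm GeV},\quad n=20,
$$

and with $r_0\simeq2\times10^{15}$ GeV and $r_1\simeq10^{17}$ GeV. The mode $k_*$ re-enters at $T_*=3\times10^4$ GeV, which places the peak near 1 mHz.

### 5.1 PBH production

Ref. [21] simulated the collapse of a massless scalar with a spherical Gaussian profile in a radiation-dominated universe. A primordial black hole (PBH) forms when the amplitude exceeds $0.631\,G^{-1/2}=3.16\,M_{\rm pl}$. In our model, Eq. (2.10) gives $|\chi|\le1.17\,M_{\rm pl}$ everywhere. Even the largest possible difference between two points is below the threshold, and so we neglect PBHs. This relies on the threshold for the profile of Ref. [21] and is not a proof for arbitrary profiles.

### 5.2 Axion radiation

The mean axion radiation contributes $\Delta N_{\rm eff}\simeq2.86\,\Omega_{\rm sw}\simeq0.10$, below the Planck+BAO limit of about $0.28$ [22]. Its perturbation arises only from violations of (a)–(c). We write

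$$
\delta\Omega_{\rm DR}=\beta\,\Delta_0\,\Omega_{\rm DR},\qquad\beta\equiv\left|\frac{d\ln\Omega_{\rm DR}}{d\Delta}\right| .\tag{5.1}
$$

The main violation is the trace anomaly of the plasma. The present abundance is proportional to $g_*^{-1/3}$ at re-entry, and the re-entry temperature is proportional to $e^\Delta$. The two-loop QCD pressure with six flavors [23] gives $g_*=106.75-210\,\alpha_s/\pi$. Using $d\alpha_s/d\ln T=-7\alpha_s^2/2\pi$ and $\alpha_s\simeq0.06$, we find

$$
\beta\simeq\frac13\frac{d\ln g_*}{d\ln T}=\frac{245\,\alpha_s^2}{\pi^2g_*}\simeq9\times10^{-4}.\tag{5.2}
$$

Electroweak terms add roughly ten percent. The remaining violations are smaller, as the following order-of-magnitude estimates show.

| Violation | Contribution to $\beta$ | Benchmark |
|---|---|---|
| Rotation left at re-entry | $k_*/k_{\rm MK}$ | $<10^{-4}$ |
| Heavy thresholds acting on the $k^{-2}$ tail | $(T_*/m_r)^2$ | $<10^{-4}$ |
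| Relaxation of $\xi$ for only $N_1\simeq8$ e-folds | $n\,e^{-3N_1/2}$ | $\sim10^{-4}$ |
| Drift of $\theta$ during inflation | $n\,m_r^2/H^2$ | $\lesssim10^{-4}$ |
| Time dependence of $H$ | $\lvert\dot H\rvert/H^2$ | $\sim10^{-10}$ |

Taking $\beta=10^{-3}$ gives

$$
\delta\Omega_{\rm DR}h^2\simeq1.2\times10^{-10},\qquad\mathcal S/\delta\Omega_{\rm DR}\gtrsim11 .\tag{5.3}
$$

This satisfies Eq. (1.1). The corresponding neutrino isocurvature amplitude is about $5\times10^{-6}$, which is also just below the stricter limit of $6\times10^{-6}$ adopted in Ref. [3]. For comparison, amplitude modulation at the same $A$ gives $\mathcal S/\delta\Omega_{\rm DR}\le0.067$.

The protection is much weaker in the nanohertz band. Those modes re-enter near the QCD crossover, where $g_*$ changes rapidly.

### 5.3 Curvature perturbation from the clock

The delay could also change the duration of inflation. For the product potential in Eq. (2.1), the homogeneous inflaton equation is exactly

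$$
\frac{\phi_{NN}}{3-\epsilon_H}+\phi_N+M_{\rm pl}^2\frac{V'}{V}=0,\qquad\epsilon_H=\frac{\phi_N^2+\psi_N^2}{2M_{\rm pl}^2}.\tag{5.4}
$$

The radial field enters only through the coefficient of $\phi_{NN}$. Let $\eta_\phi=\phi_{NN}/\phi_N$. The radial motion changes the number of e-folds by an amount of magnitude

$$
\frac{|\eta_\phi|}{9}\int dN\,\frac{\psi_N^2}{2M_{\rm pl}^2}\lesssim\frac{|\eta_\phi|\,r_1^2}{36M_{\rm pl}^2}.
$$

Only the variation of this amount with $\Delta$ is a perturbation. Therefore

$$
|\delta\zeta|\lesssim\frac{r_1^2}{36M_{\rm pl}^2}\left|\frac{d\eta_\phi}{dN}\right|\Delta_0\lesssim10^{-6}\tag{5.5}
$$

for $|d\eta_\phi/dN|\lesssim0.1$, which is negligible.

### 5.4 CMB B-modes and non-Gaussianity

Ref. [3] requires the long-wavelength axion fluctuation to satisfy $\delta\chi/M_{\rm pl}\lesssim10^{-2}$ from B-modes and $\delta\chi/M_{\rm pl}\lesssim10^{-3}$ from non-Gaussianity. The second condition is what limits the anisotropy in that work.

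By Eq. (4.3), the one-point distribution of $\theta$ does not depend on $\Delta$. The delay thus generates no long-wavelength $\delta\chi$, and neither bound restricts it. The independent angular fluctuation $H/2\pi r_0\simeq10^{-6}$ gives

$$
\frac{\delta\chi}{M_{\rm pl}}\simeq\frac{\sigma_\chi}{\sigma_\theta}\times10^{-6}\simeq3\times10^{-5},
$$

which is safe. At $\bar\theta=0$ it does not change any energy density at linear order, by the symmetry $\theta\to-\theta$.

## 6 Detection prospects

The strength of the background is not sufficient for detecting its anisotropy. Once the GWB dominates the instrumental noise, its own sample variance sets a floor on the measurable fractional anisotropy [24]. We estimate the signal-to-noise ratio (SNR) at LISA from the annual modulation of the received power [25].

At low frequency, the combined antenna pattern of the two Michelson channels is proportional to

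$$
1+6\cos^2\vartheta+\cos^4\vartheta=\frac{16}{5}\left[1+\frac{10}{7}P_2(\cos\vartheta)+\frac1{14}P_4(\cos\vartheta)\right],\tag{6.1}
$$

where $\vartheta$ is measured from the normal to the detector plane. The quadrupole therefore modulates the power by $2/7$ of its value along the normal. The normal sweeps a cone of half-angle $60^\circ$, so a fraction $1-P_2(1/2)^2=63/64$ of the quadrupole variance is time dependent. By Eq. (4.8), that variance is $5C_2/4\pi=\tfrac5{12}n_{\rm GW}^2\Delta_0^2$. The rms modulation is thus $0.18\,|n_{\rm GW}|\Delta_0$.

Each channel supplies $t_{\rm obs}\,d\nu$ independent measurements of the power, which gives

$$
{\rm SNR}^2\simeq2t_{\rm obs}\int d\nu\,\big(0.18\,n_{\rm GW}\Delta_0\big)^2\left(\frac{\bar\Omega_{\rm GW}}{\bar\Omega_{\rm GW}+\Omega_{\rm noise}}\right)^2 .\tag{6.2}
$$

Between 3 and 6 mHz, the noise model of Ref. [26] gives $\Omega_{\rm noise}h^2\lesssim4\times10^{-11}$. This is about a hundred times below the benchmark peak. With a flank of the spectrum in this band and $t_{\rm obs}=4$ yr,

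$$
{\rm SNR}\sim30\,|n_{\rm GW}|\left(\frac{\Delta_0}{0.2}\right).\tag{6.3}
$$

This estimate omits foregrounds and is not a full forecast.

The mechanism can be identified from the frequency dependence of the map. Equation (4.7) implies that, in every direction,

$$
\int d\ln\nu\;\delta\Omega_{\rm GW}(\nu,\hat{\mathbf n})=0,\tag{6.4}
$$

up to corrections of order $\beta$. At linear order the anisotropy vanishes at the peak, and the maps above and below the peak are anticorrelated.

## 7 Conclusion

We have studied a rotating axion whose radial field passes through a minimum of the decay constant during inflation. Our findings are as follows.

- A long-wavelength delay of this passage translates the GW and axion spectra in $\ln\nu$. Under conditions (a)–(c), it produces no curvature or isocurvature perturbation at any order.
- The B-mode and non-Gaussianity limits of Ref. [3] do not apply to this mode. The dark-radiation limit applies only through a symmetry-breaking parameter $\beta\sim10^{-3}$.
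- In a solvable example, the leading-order signal is $\mathcal Sh^2\ge1.3\times10^{-9}$. This is more than four times the ceiling for uncompensated sources, and more than $10^3$ times the late-time signal of Ref. [3].
- The energy-weighted fractional anisotropy is at least ten percent, and its quadrupole appears to be accessible to LISA.

The example has limitations. Its Hubble-induced potential was chosen by hand and not derived from a Kähler potential. The slow drift requires a tuned slope and initial condition. Higher-order corrections to the amplitude, and PBH formation from general profiles, call for numerical work.

The cancellation itself is more general than the example. The Nambu–Goto action scales in the same way as the Einstein–Hilbert action under Eq. (4.5). The argument should therefore extend to a string network whose re-entry and disappearance are both timed by one inflationary clock. For a source that emits only GWs over a few e-folds of frequency, $\mathcal S/\delta\Omega_{\rm DR}$ would be of order $1/\beta$. We have not constructed such a model.

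## A Moments of the kernel

Let $\alpha$ be the angle opposite the side $u$. Then

$$
u=\frac{\sin\alpha}{\sin\varphi},\qquad v=\frac{\sin(\alpha+\varphi)}{\sin\varphi},\qquad du\,dv=uv\,d\alpha\,d\varphi,\qquad0<\alpha<\pi-\varphi .\tag{A.1}
$$

Define $[f]=\int du\,dv\,\sin^4\!\varphi\,(\pi^2+L^2)f$, so that $C=[1]/192$ and $\langle f\rangle_K=[f]/[1]$. The required $\alpha$ integrals are

$$
\begin{aligned}
\int uv\,d\alpha&=\frac{\sin\varphi+(\pi-\varphi)\cos\varphi}{2\sin^2\varphi},&\qquad\int v\,d\alpha&=\frac{1+\cos\varphi}{\sin\varphi},\\
\int u^2\,d\alpha&=\frac{\pi-\varphi+\sin\varphi\cos\varphi}{2\sin^2\varphi},&\int u^2v\,d\alpha&=\frac{(1+\cos\varphi)^2}{3\sin^3\varphi}.
\end{aligned}\tag{A.2}
$$

Set $\cos\varphi=\tanh t$. Then $L=2t$ and $\pi/2-\varphi={\rm gd}\,t$, where ${\rm gd}'={\rm sech}$. Terms odd in $t$ drop out. The integrals $J_m=\int_{-\infty}^\infty(\pi^2+4t^2)\,{\rm sech}^mt\,dt$ take the values

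$$
J_2=\frac{8\pi^2}{3},\qquad J_3=\pi^3-4\pi,\qquad J_4=\frac{16\pi^2-24}{9},\tag{A.3}
$$

and we obtain

$$
[1/u]=J_4,\qquad[u]=\frac{2J_2-J_4}{3},\qquad[u/v]=\frac\pi4J_3 .\tag{A.4}
$$

For the normalization, one integration by parts gives

$$
[1]=\frac12\int(\pi^2+4t^2)\left({\rm sech}^4t+{\rm gd}\,t\,\tanh t\,{\rm sech}^3t\right)dt=\frac23J_4+\frac43\int t\,{\rm gd}\,t\;{\rm sech}^3t\,dt .\tag{A.5}
$$

We reduce the last integral with $2\,{\rm sech}^3={\rm sech}-{\rm sech}''$. The Fourier series $t=2\sum_{j\,{\rm odd}}\cos(j\varphi)/j$ gives $\int t\,{\rm gd}\,t\;{\rm sech}\,t\,dt=7\zeta(3)/2$. Two integrations by parts give $\int t\,{\rm gd}\,t\;{\rm sech}''t\,dt=3$. Hence

$$
[1]=\frac{32\pi^2+63\zeta(3)-102}{27}\simeq10.724,\tag{A.6}
$$

which is Eq. (3.6). The moments are $\langle u\rangle_K\simeq1.1736$, $\langle1/u\rangle_K\simeq1.3874$ and $\langle u/v\rangle_K\simeq1.3505$.

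The function $\cosh\sqrt s$ is increasing and convex for $s\ge0$. Any variable $y$ therefore satisfies $\cosh\sqrt{\langle y^2\rangle}\le\langle\cosh y\rangle$. We apply this to $y=\ln(u/v)$, and to $y=\ln u-c$ with $e^{2c}=\langle u\rangle_K/\langle1/u\rangle_K$. Since a variance is at most the second moment about any point,

$$
V_1\le{\rm arccosh}^2\sqrt{\langle u\rangle_K\langle1/u\rangle_K}<0.529,\qquad V_2\le{\rm arccosh}^2\langle u/v\rangle_K<0.664 .\tag{A.7}
$$

## B Parameter choice and thermalization

Here we check, at the order-of-magnitude level, that the parameters of section 5 give the assumed history.

**Fluctuations.** Equation (2.7) with $H/f_a=0.05$ and $n=20$ gives $n\sigma_\theta=0.3$. The value $\Delta_0=0.2$ corresponds to $\psi_N=0.8H$.

**Rotation.** With $s=46.8\,T^3$ and $\rho_{\rm rad}=0.21\,s^{4/3}$, we have

$$
F=\frac{1}{0.42}\left(\frac{m_rY_\theta^2}{f_a}\right)^{2/3},\qquad T_{\rm MK}^3=\frac{m_rf_a^2}{46.8\,|Y_\theta|}.
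$$

Thus $Y_{\max}\simeq9$ and $T_{\rm MK}\gtrsim1.2\times10^9$ GeV.

We take the $U(1)$-breaking potential to be of order $(m_r^2r_1^2/n)(r/r_1)^n\cos n\theta$ on the $\xi>0$ branch. A field released from $r_1$ in the radiation era acquires $Y_{\max}\simeq0.14\,\varepsilon\,(r_1/M_{\rm pl})^2(M_{\rm pl}/m_r)^{1/2}$, where $\varepsilon=m_rn_\theta/\rho_S$ measures the strength of the kick. For $\varepsilon\sim0.1$ this requires $r_1\simeq10^{17}$ GeV. The vacuum axion mass is of order $\sqrt n\,m_r(f_a/r_1)^{n/2-1}$, which is below the present Hubble rate.

**Thermalization.** A Yukawa coupling allows a rate of up to $0.1\,T^3/r^2$ [3]. With $r^2\simeq f_a^2(T/T_{\rm MK})^3/\varepsilon$, this rate exceeds the Hubble rate for $T\lesssim2\times10^{10}$ GeV, well before MK.

**Duration of inflation.** About 37 e-folds separate the exit of our horizon from that of $k_*$. We assign 10 of them to the drift, 17 to the acceleration and 10 to the descent from $r_0$. For prompt reheating, $T_R\simeq8\times10^{13}$ GeV, and $\ln(T_R/T_*)\simeq21.7$ e-folds remain after $k_*$ exits. The climb to $r_1$ takes $\ln(2r_1/3r_c)\simeq13.4$ of these. This leaves the $N_1\simeq8$ e-folds of relaxation used in section 5.2.

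## References

[1] M. Geller, A. Hook, R. Sundrum and Y. Tsai, *Primordial anisotropies in the gravitational wave background from cosmological phase transitions*, arXiv:1803.10780.

[2] A. Bodas and R. Sundrum, *Large primordial fluctuations in gravitational waves from phase transitions*, arXiv:2211.09301.

[3] A. Bodas, K. Harigaya, K. Inomata, T. Terada and L.-T. Wang, *Anisotropic gravitational waves from anisotropic axion rotation*, arXiv:2508.08249.

[4] I. Affleck and M. Dine, *A new mechanism for baryogenesis*, Nucl. Phys. B 249 (1985) 361.

[5] R. T. Co and K. Harigaya, *Axiogenesis*, arXiv:1910.02080.

[6] R. T. Co et al., *Gravitational wave and CMB probes of axion kination*, arXiv:2108.09299.

[7] C. Eröncel, Y. Gouttenoire, R. Sato, G. Servant and P. Simakachorn, *A universal bound on the duration of a kination era*, arXiv:2501.17226.

[8] A. Bodas, R. T. Co, A. Ghalsasi, K. Harigaya and L.-T. Wang, *Acoustic misalignment mechanism for axion dark matter*, arXiv:2503.04888.

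[9] Y. Bao and K. Harigaya, *Spectator composes a gravitational canon: spectator-field-triggered phase transition during inflation and its anisotropic gravitational wave signals*, arXiv:2601.04307.

[10] Planck Collaboration, *Planck 2018 results. X. Constraints on inflation*, arXiv:1807.06211.

[11] D. Grin, O. Doré and M. Kamionkowski, *Compensated isocurvature perturbations and the cosmic microwave background*, arXiv:1107.5047.

[12] S. Kasuya and M. Kawasaki, *Axion isocurvature fluctuations with extremely blue spectrum*, arXiv:0904.3800.

[13] S. Pi and M. Sasaki, *Primordial black hole formation in nonminimal curvaton scenarios*, arXiv:2112.12680.

[14] E. Dimastrogiovanni, M. Fasiello, A. Malhotra and G. Tasinato, *Enhancing gravitational wave anisotropies with peaked scalar sources*, arXiv:2205.05644.

[15] J. Rey, *A consistency relation for induced gravitational wave anisotropies*, arXiv:2411.08873.

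[16] L. Bethke, D. G. Figueroa and A. Rajantie, *On the anisotropy of the gravitational wave background from massless preheating*, arXiv:1309.1148.

[17] A. Malhotra, E. Dimastrogiovanni, G. Domènech, M. Fasiello and G. Tasinato, *New universal property of cosmological gravitational wave anisotropies*, arXiv:2212.10316.

[18] W.-Y. Ai, G. Franciolini, X. Wang and X.-X. Zeng, *Audible curvaton: modulated phase transition as the origin of large-scale curvature perturbations and gravitational wave anisotropies*, arXiv:2610.18975.

[19] S. Chakraborty, S. Kumar, H. Tai and L.-T. Wang, *Scalar-induced gravitational waves across a kination-radiation transition*, arXiv:2612.17525.

[20] D. H. Lyth, K. A. Malik and M. Sasaki, *A general proof of the conservation of the curvature perturbation*, arXiv:astro-ph/0411220.

[21] C.-M. Yoo, T. Harada, S. Hirano, H. Okawa and M. Sasaki, *Primordial black hole formation from massless scalar isocurvature*, arXiv:2112.12335.

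[22] Planck Collaboration, *Planck 2018 results. VI. Cosmological parameters*, arXiv:1807.06209.

[23] J. I. Kapusta, *Quantum chromodynamics at high temperature*, Nucl. Phys. B 148 (1979) 461.

[24] G. Mentasti, C. R. Contaldi and M. Peloso, *Intrinsic limits on the detection of the anisotropies of the stochastic gravitational wave background*, arXiv:2301.08074.

[25] C. Ungarelli and A. Vecchio, *Studying the anisotropy of the gravitational wave stochastic background with LISA*, arXiv:astro-ph/0106538.

[26] T. Robson, N. J. Cornish and C. Liu, *The construction and use of LISA sensitivity curves*, arXiv:1803.01944.
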